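\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sign}{sign}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ka}{\varkappa}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
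\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{$L^p$-Contraction Semigroups on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34B45, 47D06, 47B44}
\keywords{Laplace operators on metric graphs, accretive operators in $L^p$,
contraction semigroups, positivity, Feller semigroups}

\begin{document}

\begin{abstract}
We determine all boundary conditions for which the Laplace operator on a finite
metric graph generates a contraction semigroup on $L^p$, $1\leq p<\infty$, or
with respect to the supremum norm. For $1<p<\infty$ the criterion is an explicit
inequality for the boundary values, which also covers exponential bounds and
complex times. In addition we characterize the semigroups which are
quasi-contractive and those which preserve positivity. The boundary conditions
need not be local, self-adjoint, or associated with a sesquilinear form.
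\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A metric graph consists of finitely many intervals and half-lines joined at
their endpoints. Diffusion on such a space is governed by the second derivative
on the edges together with linear boundary conditions at the vertices. It is
well understood which boundary conditions lead to a strongly continuous
semigroup, see \cite{EKF}, \cite{Hussein:2}. Contractivity of this semigroup is
a finer property. It depends on the norm and, in general, on the lengths of the
edges.

In $L^2$ the question has been settled. Kostrykin, Potthoff, and Schrader
\cite[Theorem 2.4]{KPS} proved that boundary conditions
$A\ul\psi+B\ul\psi'=0$ of maximal rank give a contraction semigroup whenever
$\Re(AB^\dagger)\leq0$, and they showed that this condition is not necessary.
Hussein \cite{Hussein:1} obtained a necessary and sufficient condition by adding
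a term which involves the edge lengths. He also described the generators of
quasi-contraction semigroups in $L^2$ and related these results to abstract
extension theory.

Less is known for other norms and for positivity. Sufficient conditions for
positivity and for the Feller property on graphs without tadpoles are given in
\cite{KS} and \cite{KPS}, and \cite{KPS} characterizes Feller semigroups on
graphs without internal edges. For boundary conditions associated with a
sectorial form, positivity and $L^\infty$-contractivity are characterized in
\cite{CM}; see also \cite{Mugnolo}. General point interactions on the line are
treated in \cite{HM}, and Brownian motions on metric graphs in \cite{KPS:2},
\cite{Werner}. For intermediate $p$ there is an abstract criterion of Nittka
\cite{Nittka}, which has been applied to bi-Laplacians on networks in \cite{GM}.
It presupposes a closed form in $L^2$, and it has to be tested on an
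infinite-dimensional set of functions. We are not aware of a characterization of
$L^p$-contractive Laplacians in terms of boundary conditions for any
$p\in(1,\infty)$ other than $2$.

The purpose of this article is to give such a characterization for every $p$,
every finite metric graph, and all boundary conditions. Our main result,
Theorem \ref{thm:main}, contains the criteria of \cite[Theorem 2.4]{KPS} and
\cite{Hussein:1} as the case of $p=2$ and real time. It cannot be obtained from
them by interpolation: for each $p\in(1,\infty)$ there are boundary conditions
giving a contraction semigroup on $L^p$ which is not even quasi-contractive for
any other exponent in $(1,\infty)$.

Our starting point is the substitution $u=|\psi|^{p/2-1}\psi$, which is standard
in the $L^p$-theory of elliptic operators, see Cialdea and Maz'ya \cite{CiM}.
After a logarithmic twist which accounts for complex time, it turns the $L^p$
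form of the Laplacian into the energy of a curve on a flat cone of total angle
at least $2\pi$. The main step is to minimize this energy exactly on each edge.

Section \ref{sec:main} contains the notation and the statements of the results.
The main theorem is proved in Section \ref{sec:accr}, and its consequences for
quasi-contraction semigroups in Section \ref{sec:quasi}. Section \ref{sec:end}
deals with the exponents $1$ and $\infty$, and Section \ref{sec:pos} with
positivity and the Feller property.

Only restrictions of the maximal Laplace operator are considered. Wentzell
boundary conditions and exponential decay rates are not discussed.

\section{Laplace Operators in $L^p$. Main Results}\label{sec:main}

Our notation follows \cite{KPS}. Let $\cG=(V,\cI,\cE,\partial)$ be a finite
graph, with tadpoles and multiple edges allowed. An internal edge $i\in\cI$ is
identified with $I_i=[0,a_i]$ and joins the vertices $\partial^-(i)$ and
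$\partial^+(i)$. An external edge $e\in\cE$ is identified with
$I_e=[0,\infty)$. The edges have $d=|\cE|+2|\cI|$ endpoints in total, which we
call \emph{ends} and label by $s$. They index the coordinates of $\cK=\C^d$. The
components of $y\in\cK$ are written as $y_s$ or, more specifically, as $y_e$,
$y_i^-$, $y_i^+$. The $\ell^p$-norm on $\cK$ is $\|\cdot\|_p$. Inner products
are antilinear in the first argument.

For a function $\psi=(\psi_j)_{j\in\cE\cup\cI}$ let $\ul\psi\in\cK$ be the
vector of its values at the ends, let $\ul\psi'$ be the vector of its inward
derivatives, and put $[\psi]=(\ul\psi,\ul\psi')$. Boundary conditions are given
by an arbitrary subspace $\cM\subset\cK\oplus\cK$. We set
\begin{equation*}
Y=\{y\mid (y,\eta)\in\cM\text{ for some }\eta\},\qquad
Z=\{\eta\mid(0,\eta)\in\cM\},
\end{equation*}
so that $\dim\cM=\dim Y+\dim Z$. We work in the complex Banach spaces
\begin{equation*}
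X_p=\bigoplus_j L^p(I_j)\quad(1\leq p<\infty),\qquad
X_\infty=\Big\{\psi\in\bigoplus_j C_0(I_j)\;\Big|\;\ul\psi\in Y\Big\},
\end{equation*}
with the $L^p$-norm of the disjoint union of the edges. Here $C_0(I_j)$ consists
of the continuous functions on $I_j$, required to vanish at infinity if
$j\in\cE$. The Laplace operator on $X_p$ is
\begin{equation*}
\Delta_p(\cM)\psi=\psi'',\qquad
\Dom\Delta_p(\cM)=\{\psi\in X_p\mid\psi''\in X_p,\ [\psi]\in\cM\}.
\end{equation*}
All semigroups are understood to be strongly continuous. A semigroup is a
\emph{quasi-contraction semigroup} if its norm at time $t$ is at most
$\e^{\omega t}$ for some $\omega\geq0$ and all $t\geq0$.

\subsection{Contraction Semigroups}

Let $1<p<\infty$, $|\varphi|<\pi/2$, and $\ka\geq0$. We put
\begin{equation}\label{eq:constants}
\beta=1-\frac2p,\qquad c^2=1-\frac{\beta^2}{\cos^2\varphi},\qquad
\alpha=\Big(\frac p2-1\Big)(1-\ii\tan\varphi),
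\end{equation}
and, for $z\in\C$,
\begin{equation*}
J_p z=|z|^{p-2}z,\qquad \Phi(z)=|z|^{\alpha}z,\qquad J_p0=\Phi(0)=0.
\end{equation*}
On vectors and functions these maps act pointwise. If $\cos\varphi\geq|\beta|$,
we take the root $c\in[0,1]$. For $\varphi=0$ it equals $2\sqrt{p-1}/p$.

\begin{definition}\label{def:E}
Let $c>0$. For $z,w\in\C\setminus\{0\}$ let $\delta\in[0,\pi]$ be the angle
between $z$ and $w$, and let $\sigma=\min\{\pi,\delta/c\}$. If $zw=0$, let
$\sigma=\pi$. Set
\begin{equation*}
E_a(z,w)=\begin{cases}
\dfrac{c^2}{a}\big(|z|^2+|w|^2-2|z||w|\cos\sigma\big),&\ka=0,\\[2ex]
c\ka\,\dfrac{(|z|^2+|w|^2)\cosh(\ka a/c)-2|z||w|\cos\sigma}{\sinh(\ka a/c)},
&\ka>0.
\end{cases}
\end{equation*}
The \emph{energy} of a vector $y\in\cK$ is
\begin{equation*}
E(y)=c\ka\sum_{e\in\cE}|y_e|^p
+\sum_{i\in\cI}E_{a_i}\big(\Phi(y_i^-),\Phi(y_i^+)\big).
\end{equation*}
If $c=0$, we set $E_a=0$ and $E=0$.
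\end{definition}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $|\varphi|<\pi/2$, and $\ka\geq0$. The operator
$\e^{\ii\varphi}\Delta_p(\cM)$ generates a semigroup satisfying
\begin{equation*}
\big\|\exp\big(t\e^{\ii\varphi}\Delta_p(\cM)\big)\big\|
\leq\e^{t\ka^2\cos\varphi},\qquad t\geq0,
\end{equation*}
if and only if $\dim\cM=d$, $\cos\varphi\geq|1-2/p|$, and
\begin{equation}\label{eq:main}
\Re\big(\e^{\ii\varphi}\langle J_py,\eta\rangle\big)+E(y)\cos\varphi\geq0
\qquad\text{for all }(y,\eta)\in\cM.
\end{equation}
In particular, the choice $\varphi=\ka=0$ characterizes the Laplace operators
which generate contraction semigroups on $X_p$.
\end{theorem}

For $p=2$ and $\varphi=\ka=0$ we have $E(y)=\sum_i|y_i^+-y_i^-|^2/a_i$, and we
recover Hussein's criterion \cite{Hussein:1} in a different parametrization. The
restriction on $\cos\varphi$ is the one known for the Laplacian on a Euclidean
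domain, see \cite{CiM}. For $p\neq2$ the finite-dimensional inequality
\eqref{eq:main} is not quadratic. It is evaluated in Examples \ref{ex:delta} and
\ref{ex:loop}. The next result shows that it forces the boundary conditions to
have a rigid form.

\begin{theorem}\label{thm:quasi}
For $1<p<\infty$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Delta_p(\cM)$ generates a quasi-contraction semigroup;
\item[(ii)] $\dim\cM=d$, and $J_py\perp Z$ for all $y\in Y$.
\end{itemize}
If $p\neq2$, they are also equivalent to
\begin{itemize}
\item[(iii)] there are nonzero vectors $y^1,\dots,y^m\in\cK$, $m\geq0$, with
pairwise disjoint supports and a complex $m\times m$ matrix $L$ such that
\begin{equation*}
\cM=\Big\{\Big(\sum_k\xi_ky^k,\ \eta\Big)\;\Big|\;\xi\in\C^m,\
\langle J_py^k,\eta\rangle=(L\xi)_k\text{ for }k=1,\dots,m\Big\}.
\end{equation*}
\end{itemize}
For fixed $\cM$, the set of $p\in(1,\infty)$ for which \emph{(i)} holds is
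empty, a single point, or the whole interval $(1,\infty)$.
\end{theorem}

For $p=2$ the equivalence of (i) and (ii) is due to Hussein \cite{Hussein:1}. In
that case $Y$ can be any subspace of $\cK$.

The equality $\dim\cM=d$ means that $\cM=\{(y,\eta)\mid Ay+B\eta=0\}$ with
$d\times d$ matrices $A,B$ such that $(A,B)$ has rank $d$. Whenever $A-\ka B$ is
invertible, we then define
\begin{equation*}
G(\ka)=-\ka(A-\ka B)^{-1}B=\tfrac12\big(\1+\fS(\ii\ka)\big),
\end{equation*}
where $\fS(\mathsf k)=-(A+\ii\mathsf kB)^{-1}(A-\ii\mathsf kB)$ is the matrix
used in \cite{KPS}. Conditions imposed on $G(\ka)$ include the requirement that
it be defined.

\begin{theorem}\label{thm:end}
For $1\leq p\leq\infty$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Delta_p(\cM)$ generates a contraction semigroup for every choice of
the edge lengths;
\item[(ii)] $\dim\cM=d$, and $G(\ka)$ is a contraction on $(\cK,\|\cdot\|_p)$
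for all sufficiently large (equivalently, for all) $\ka>0$.
\end{itemize}
If $p=1$ or $p=\infty$, they are also equivalent to
\begin{itemize}
\item[(iii)] $\Delta_p(\cM)$ generates a quasi-contraction semigroup for some
choice of the edge lengths.
\end{itemize}
\end{theorem}

Thus Theorems \ref{thm:main} and \ref{thm:end} together decide contractivity for
all $1\leq p\leq\infty$. For $p=2$ the bound in (ii) amounts to
$\Re\langle y,\eta\rangle\geq0$ on $\cM$, that is, to $\Re(AB^\dagger)\leq0$
(see \cite[Lemma 3.6]{KPS}). So the sufficient condition of \cite{KPS} describes
exactly the case of contractivity for all edge lengths.

\subsection{Positivity}

We write $C\succcurlyeq0$ if all entries of a matrix or vector $C$ are
nonnegative, and $C\preccurlyeq C'$ if $C'-C\succcurlyeq0$.

\begin{theorem}\label{thm:pos}
Let $1\leq p\leq\infty$ and assume that $\Delta_p(\cM)$ generates a semigroup.
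Then $\dim\cM=d$, and the following conditions are equivalent:
\begin{itemize}
\item[(i)] the semigroup preserves positivity;
\item[(ii)] $G(\ka)\succcurlyeq0$ for all sufficiently large $\ka$;
\item[(iii)] for some $m\geq0$ there are a $d\times m$ matrix $U\succcurlyeq0$,
an $m\times d$ matrix $W\succcurlyeq0$ with $WU=\1$, and a real $m\times m$
matrix $L$ with nonpositive off-diagonal entries such that
\begin{equation}\label{eq:UWL}
\cM=\{(U\xi,\eta)\mid\xi\in\C^m,\ W\eta=L\xi\}.
\end{equation}
\end{itemize}
\end{theorem}

Subspaces satisfying (ii) are called positive in \cite{KS}, \cite{KPS}. The
theorem shows that for generators this notion gives the exact criterion. Strict
positivity and the absence of tadpoles, which are used in \cite{KPS}, are not
needed. It also shows that the coupling constants in \cite[Theorem 2.9]{KPS}
have to be taken real.

Let $h_v\in\cK$ be the indicator vector of the ends at the vertex $v$, and let
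$h=\sum_vh_v$. If $Y$ is spanned by the $h_v$, then $X_\infty$ is the space
$\cC_0(\cG)$ of continuous functions on the graph vanishing at infinity. By a
\emph{Feller semigroup} we mean a positivity preserving contraction semigroup on
$X_\infty$.

\begin{corollary}\label{cor:Feller}
The operator $\Delta_\infty(\cM)$ generates a Feller semigroup if and only if
$\dim\cM=d$ and, for all sufficiently large $\ka$,
\begin{equation*}
G(\ka)\succcurlyeq0\qquad\text{and}\qquad G(\ka)h\preccurlyeq h.
\end{equation*}
If $X_\infty=\cC_0(\cG)$, this holds if and only if the boundary conditions
consist of continuity and the relations
\begin{equation}\label{eq:Feller}
\sum_{s\text{ at }v}w_s\ul\psi'_s
+\sum_{v'\neq v}q_{vv'}\big(\psi(v')-\psi(v)\big)=\gamma_v\psi(v),\qquad v\in V,
\end{equation}
with $w_s,q_{vv'},\gamma_v\geq0$ and $\sum_{s\text{ at }v}w_s=1$.
\end{corollary}

This extends \cite[Theorem 2.10]{KPS} to arbitrary graphs and non-local boundary
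conditions. The relations \eqref{eq:Feller} themselves are not new. They are
among the Feller--Wentzell conditions obtained by probabilistic methods in
\cite{KPS:2} for $q=0$ and in \cite{Werner} in general.

\section{Accretive Laplace Operators in $L^p$}\label{sec:accr}

This section is devoted to Theorem \ref{thm:main}. An operator $S$ on a Banach
space is \emph{accretive} if $\|\psi+tS\psi\|\geq\|\psi\|$ for all
$\psi\in\Dom S$ and $t>0$. By convexity this means that the right derivative of
$\|\psi+tS\psi\|$ at $t=0$ is nonnegative. On $X_p$, $1<p<\infty$, it means that
$\Re\int\overline{J_p\psi}\,S\psi\geq0$.

We fix a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $[-1/2,1/2]$ and
is positive exactly on $(-1,1)$. By $x_s$ we denote the distance from the end
$s$ along its edge. Functions of $x_s$ are extended by zero to the other edges.

Let $\Re k>0$. For $y\in\cK$ let $\Gamma(k)y$ be the solution of
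$\psi''=k^2\psi$, $\ul\psi=y$, which decays on the external edges. Its vector of
inward derivatives is $-\Lambda(k)y$, where $\Lambda(k)$ multiplies $y_e$ by $k$
and acts on $(y_i^-,y_i^+)$ by the matrix
\begin{equation}\label{eq:Lambda}
\frac{k}{\sinh ka_i}\begin{pmatrix}\cosh ka_i&-1\\-1&\cosh ka_i\end{pmatrix}.
\end{equation}
Put $\cN(k)=\{(y,-\Lambda(k)y)\mid y\in\cK\}$. Let $R_0(k)f$ be the solution of
$k^2\psi-\psi''=f$ in $X_p$ with $\ul\psi=0$. By Green's identity its vector of
inward derivatives is
\begin{equation*}
T(k)f=\Big(\int f\,\Gamma(k)\mathbf e_s\,dx\Big)_s,
\end{equation*}
where the $\mathbf e_s$ form the standard basis of $\cK$.

\begin{lemma}\label{lem:range}
Let $1\leq p\leq\infty$. If $k^2-\Delta_p(\cM)$ is bijective for some $k$ with
$\Re k>0$, then $\dim\cM=d$. For $|\varphi|<\pi/2$ and $\omega\geq0$ the
operator $\e^{\ii\varphi}\Delta_p(\cM)$ generates a semigroup of norm at most
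$\e^{\omega t}$ if and only if $\dim\cM=d$ and
$S=\omega-\e^{\ii\varphi}\Delta_p(\cM)$ is accretive.
\end{lemma}

\begin{proof}
For $f\in X_p$ the solutions of $(k^2-\Delta_p(\cM))\psi=f$ are exactly the
functions
\begin{equation}\label{eq:solution}
\psi=R_0(k)f+\Gamma(k)y\qquad\text{with}\qquad
\big(y,\,T(k)f-\Lambda(k)y\big)\in\cM.
\end{equation}
For $p=\infty$ note that $\psi''=k^2\psi-f$ then lies in $X_\infty$
automatically. Since the functions $\Gamma(k)\mathbf e_s$ are linearly
independent, $T(k)$ maps the smooth functions with compact support in the open
edges onto $\cK$. Hence $k^2-\Delta_p(\cM)$ is injective if and only if
$\cM\cap\cN(k)=\{0\}$. It is surjective if and only if $\cM+\cN(k)$ contains
$\{0\}\oplus\cK$, that is, equals $\cK\oplus\cK$. As $\dim\cN(k)=d$, bijectivity
implies $\dim\cM=d$, and for $\dim\cM=d$ injectivity implies surjectivity.

The domain of $\Delta_p(\cM)$ is dense. This is clear for $p<\infty$. For
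$p=\infty$, $(y,\eta)\in\cM$, and small $\eps$, the domain contains
\begin{equation}\label{eq:test}
\sum_s\chi(x_s/\eps)(y_s+\eta_sx_s),
\end{equation}
and its closure contains every $\psi\in X_\infty$ with $\ul\psi=0$. Finally,
$1+S=\e^{\ii\varphi}(k^2-\Delta_p(\cM))$ with $k^2=\e^{-\ii\varphi}(1+\omega)$,
and $1+S$ is injective if $S$ is accretive. The claim now follows from the
Lumer--Phillips theorem \cite[Theorem II.3.15]{EN}: a densely defined operator
$-S$ generates a contraction semigroup if and only if $S$ is accretive and $1+S$
is surjective.
\end{proof}

For the rest of the section let $1<p<\infty$. The map $\Phi$ is a multiplicative
homeomorphism of $\C$ and a diffeomorphism of $\C\setminus\{0\}$. It satisfies
$|\Phi(z)|^2=|z|^p$ and $\Phi^{-1}(t)=t^{1-2\alpha/p}$ for $t>0$, where
$\Re(1-2\alpha/p)=2/p>0$. For a function $u\in H^1$, written locally as
$u=r\e^{\ii\vartheta}$ off its zeros, we set
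\begin{equation*}
F(u)=\int_{\{u\neq0\}}\big(c^2r'^2+r^2\vartheta'^2+\ka^2r^2\big)\,dx.
\end{equation*}
Here $c^2$ is given by \eqref{eq:constants} and may be negative. The next lemma
is a version of a known integration by parts formula (cf.\ \cite{CiM},
\cite{MS}).

\begin{lemma}\label{lem:parts}
Let $\psi$ belong to $W^{2,p}$ on every edge. Then $\Phi(\psi)$ belongs to $H^1$
on every edge, and
\begin{equation}\label{eq:parts}
\Re\int\overline{J_p\psi}\,\big(\ka^2\psi\cos\varphi-\e^{\ii\varphi}\psi''\big)dx
=\Re\big(\e^{\ii\varphi}\langle J_p\ul\psi,\ul\psi'\rangle\big)
+F(\Phi(\psi))\cos\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Let $[0,R]$ be contained in an edge, and put $\rho=|\psi|$ and
$m_\eps=(\rho^2+\eps)^{(p-2)/2}$. Then
\begin{equation}\label{eq:eps}
\big[m_\eps\overline\psi\psi'\big]_0^R-\int_0^Rm_\eps\overline\psi\psi''
=\int_0^Rm_\eps\Big(|\psi'|^2
+(p-2)\frac{\overline\psi\psi'\,\Re(\overline\psi\psi')}{\rho^2+\eps}\Big).
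\end{equation}
The left side converges as $\eps\to0$. The integrand on the right has real part
at least $\min\{1,p-1\}m_\eps|\psi'|^2$ and modulus at most
$(1+|p-2|)m_\eps|\psi'|^2$. By Fatou's lemma $\rho^{p-2}|\psi'|^2$ is integrable
over $\{\psi\neq0\}\cap[0,R]$. Since $\psi'=0$ almost everywhere on
$\{\psi=0\}$, dominated convergence gives \eqref{eq:eps} with $\eps=0$, the
integrals being taken over $\{\psi\neq0\}$. On an external edge $\psi$ and
$\psi'$ tend to zero at infinity, and the same two bounds allow us to let
$R\to\infty$.

The function $u=\Phi(\psi)$ is continuous and square integrable. Off its zeros
it is $C^1$, with $|u'|^2\leq C\rho^{p-2}|\psi'|^2$. Hence $u\in H^1$. Writing
$\psi=\rho\e^{\ii\theta}$ we have $u=r\e^{\ii\vartheta}$ with $r=\rho^{p/2}$ and
$\vartheta=\theta-\beta\tan\varphi\,\log r$. For $\eps=0$ the integrand on the
right of \eqref{eq:eps} equals
\begin{equation*}
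\rho^{p-2}\big((p-1)\rho'^2+\rho^2\theta'^2+\ii(p-2)\rho\rho'\theta'\big)
=(1-\beta^2)r'^2+r^2\theta'^2+2\ii\beta rr'\theta'.
\end{equation*}
After multiplication by $\e^{\ii\varphi}/\cos\varphi$ its real part is
\begin{equation*}
(1-\beta^2-\beta^2\tan^2\varphi)r'^2+(r\theta'-\beta r'\tan\varphi)^2
=c^2r'^2+r^2\vartheta'^2.
\end{equation*}
Summation over the edges yields \eqref{eq:parts}.
\end{proof}

For $c>0$ the metric $c^2dr^2+r^2d\vartheta^2$ is that of a flat cone of total
angle $2\pi/c$. The two cases $\sigma<\pi$ and $\sigma=\pi$ in Definition
\ref{def:E} correspond to minimizing curves which avoid the tip of the cone and
to those which meet it.

\begin{proposition}\label{prop:inf}
Assume that $\cos\varphi\geq|\beta|$. For all $y,\eta\in\cK$,
\begin{equation*}
\inf\big\{F(\Phi(\psi))\;\big|\;\psi\in W^{2,p}\text{ on every edge},\
[\psi]=(y,\eta)\big\}=E(y).
\end{equation*}
\end{proposition}

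\begin{proof}
It suffices to consider a single edge. We write
$u=\Phi(\psi)=r\e^{\ii\vartheta}$, $z=u(0)$, and, on an internal edge $[0,a]$,
$w=u(a)$.

\textbf{1.} \emph{Lower bound.} There is nothing to prove for $c=0$, so let
$c>0$. On an external edge the inequality $c^2r'^2+\ka^2r^2\geq-c\ka(r^2)'$
gives $F(u)\geq c\ka|z|^2$.

On an internal edge we construct $g\in H^1(0,a)$ with
\begin{equation}\label{eq:unfold}
g(0)=|z|,\qquad g(a)=|w|\e^{\ii\sigma},\qquad
\int_0^a\big(c^2|g'|^2+\ka^2|g|^2\big)\leq F(u).
\end{equation}
If $u(x_0)=0$ for some $x_0\in[0,a]$, take $g=r$ on $[0,x_0]$ and
$g=r\e^{\ii\sigma}$ on $[x_0,a]$. Otherwise $\vartheta$ can be chosen $C^1$ on
$[0,a]$, and $\Theta=\vartheta(a)-\vartheta(0)$ satisfies
$|\Theta|\geq\delta\geq c\sigma$. In this case take
$g=r\exp(\ii\sigma(\vartheta-\vartheta(0))/\Theta)$, or $g=r$ if $\Theta=0$.

With the given boundary values the quadratic functional in \eqref{eq:unfold} is
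minimized by the solution of $c^2g''=\ka^2g$, namely by
\begin{equation*}
g_*(x)=\frac{|z|\sinh\mu(a-x)+|w|\e^{\ii\sigma}\sinh\mu x}{\sinh\mu a},
\qquad\mu=\frac\ka c.
\end{equation*}
For $\ka=0$ this is to be read as the affine interpolant. The minimum equals
$c^2[\overline{g_*}g_*']_0^a=E_a(z,w)$. Thus $F(u)\geq E_a(z,w)$.

\textbf{2.} \emph{Upper bound, disregarding $\eta$.} We show that the lower
bound is approached by smooth $\psi\in W^{2,p}$ which have the prescribed
boundary values and vanish near each end with $y_s=0$.

On an external edge take $u=z\e^{-\nu x}$ with $\nu>0$. Then $\Phi^{-1}(u)$ is a
multiple of a decaying exponential, and $F(u)=|z|^2(c^2\nu^2+\ka^2)/(2\nu)$. The
infimum over $\nu$ is $c\ka|z|^2$.

On an internal edge we may assume $(z,w)\neq(0,0)$. There are three cases.

\emph{Case} (a): $c=0$. Put
\begin{equation}\label{eq:bump}
b(x)=\exp\big(-x^2/(1-x^2)\big)\ \text{ for }|x|<1,\qquad
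b(x)=0\ \text{ otherwise}.
\end{equation}
The function $\Phi^{-1}(b)=b^{1-2\alpha/p}$ is smooth. For
$u=z\,b(x/\eps)+w\,b((a-x)/\eps)$ with $\eps<a/2$ the argument is locally
constant, so $F(u)=O(\eps)$.

\emph{Case} (b): $c>0$ and $\sigma<\pi$. Then $zw\neq0$, and $g_*$ has no zeros
and takes values in the sector $0\leq\arg\leq\sigma$. Its argument $\tau$ runs
from $0$ to $\sigma=\delta/c$. With the appropriate sign,
$u=(z/|z|)|g_*|\e^{\pm\ii c\tau}$ joins $z$ to $w$. We have $F(u)=E_a(z,w)$, and
$\Phi^{-1}(u)$ is smooth.

\emph{Case} (c): $c>0$ and $\sigma=\pi$. Then $g_*$ is real and has exactly one
zero $x_0\in[0,a]$. Let $u=|g_*|z/|z|$ for $x<x_0$, $u=|g_*|w/|w|$ for $x>x_0$,
and $u(x_0)=0$. This Lipschitz function joins $z$ to $w$, and $F(u)=E_a(z,w)$.
The functions
\begin{equation*}
\psi_\eps=\big(1-\chi((x-x_0)/\eps)\big)\Phi^{-1}(u)
\end{equation*}
are of the required type for small $\eps$. Moreover,
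$\Phi(\psi_\eps)=\chi_0((x-x_0)/\eps)\,u$, where $\chi_0=\Phi(1-\chi)$ belongs
to $H^1(-1,1)$ by Lemma \ref{lem:parts}. On $|x-x_0|<\eps$ we have $u=O(\eps)$
and $u'=O(1)$. Therefore $F(\Phi(\psi_\eps))=F(u)+O(\eps)$.

\textbf{3.} \emph{Adjusting the derivatives.} Fix a function $\psi$ from Step 2.
At each end add $\nu_sx_s\chi(x_s/\eps)$ with $\nu_s=\eta_s-\ul\psi'_s$. The new
function has boundary data $(y,\eta)$. If $y_s\neq0$, then on $x_s\leq\eps$ it
is uniformly close to $y_s$ and has a bounded derivative, so $F$ changes by
$O(\eps)$. If $y_s=0$, its image under $\Phi$ on $x_s\leq\eps$ is
$\Phi(\nu_s\eps)\chi_1(x_s/\eps)$, where $\chi_1=\Phi(x\chi)\in H^1(0,1)$ by
Lemma \ref{lem:parts}. Then $F$ changes by $O(\eps^{p-1})$. Since $p>1$, both
errors tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:range} and \ref{lem:parts}, the semigroup exists and obeys
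the stated bound if and only if $\dim\cM=d$ and the right side of
\eqref{eq:parts} is nonnegative on $\Dom\Delta_p(\cM)$.

Suppose that $\cos\varphi<|\beta|$, so that $c^2<0$. Let $x_0$ be an interior
point of an edge and $\psi=\Phi^{-1}(b((x-x_0)/\eps))$ with $b$ from
\eqref{eq:bump}. For small $\eps$ we have $[\psi]=0$ and
\begin{equation*}
F(\Phi(\psi))=c^2\eps^{-1}\|b'\|_2^2+\ka^2\eps\|b\|_2^2<0.
\end{equation*}
Hence $\cos\varphi\geq|\beta|$ is necessary. Under this condition we take the
infimum of \eqref{eq:parts} over all $\psi$ with given $[\psi]\in\cM$. By
Proposition \ref{prop:inf} it equals the left side of \eqref{eq:main}.
\end{proof}

\begin{example}\label{ex:delta}
Impose continuity and $\sum_{s\text{ at }v}\ul\psi'_s=\gamma_v\psi(v)$ with
$\gamma_v\in\C$. Then
$\langle J_p\ul\psi,\ul\psi'\rangle=\sum_v\gamma_v|\psi(v)|^p$ does not depend
on the phases of the $\psi(v)$, and $E$ is smallest when all $\Phi(\psi(v))$ are
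nonnegative. So $\e^{\ii\varphi}\Delta_p(\cM)$ generates a contraction semigroup
if and only if $\cos\varphi\geq|\beta|$ and the quadratic form
\begin{equation*}
\sum_{v\in V}\frac{\Re(\e^{\ii\varphi}\gamma_v)}{\cos\varphi}\,r_v^2
+c^2\sum_{i\in\cI}\frac{(r_{\partial^+(i)}-r_{\partial^-(i)})^2}{a_i},
\qquad r\in\R^V,
\end{equation*}
is nonnegative. In \cite[Example 3.8]{KPS} two such vertices with couplings $1$
and $-1/2$ lie on a line at distance $a$. The semigroup in that example is
therefore contractive on $X_p$ if and only if $a\leq4(p-1)/p^2$.
\end{example}

\begin{example}\label{ex:loop}
Consider a loop of length $a$ with magnetic flux $\delta\in[0,\pi]$ and an
attractive coupling of strength $\gamma\geq0$,
\begin{equation*}
\psi(a)=\e^{\ii\delta}\psi(0),\qquad
\psi'(0)-\e^{-\ii\delta}\psi'(a)=-\gamma\psi(0).
\end{equation*}
Here $\langle J_p\ul\psi,\ul\psi'\rangle=-\gamma|\psi(0)|^p$. The semigroup is
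contractive on $X_p$ if and only if
\begin{equation*}
\gamma a\leq\frac{16(p-1)}{p^2}\,
\sin^2\Big(\min\Big\{\frac\pi2,\ \frac{p\,\delta}{4\sqrt{p-1}}\Big\}\Big).
\end{equation*}
In particular, the threshold no longer depends on the flux once
$\delta\geq2\pi\sqrt{p-1}/p$.
\end{example}

\section{Quasi-Contraction Semigroups}\label{sec:quasi}

The following lemma can be deduced from the results of Ando \cite{Ando} and
Calvert \cite{Calvert} on ranges of contractive projections. We include a direct
proof.

\begin{lemma}\label{lem:disjoint}
Let $1<p<\infty$, $p\neq2$, and let $Y,Y'\subset\cK$ be subspaces of equal
dimension with $J_pY\subset Y'$. Then $Y$ has a basis of vectors with pairwise
disjoint supports.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of coordinates which do not vanish identically on $Y$.
We regard $Y$ as a space of functions on $\Sigma$. The set $Y^\circ$ of those
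$y\in Y$ which have no zero on $\Sigma$ is open and dense in $Y$. For
$y\in Y^\circ$ and $u\in Y$ the vector
\begin{equation*}
\frac{d}{dt}J_p(y+tu)\Big|_{t=0}
=\frac p2|y|^{p-2}u+\Big(\frac p2-1\Big)|y|^{p-4}y^2\,\overline u
\end{equation*}
lies in $Y'$. Applying this to $u$ and to $\ii u$ we find $|y|^{p-2}u\in Y'$. A
comparison of dimensions gives $|y|^{p-2}Y=Y'$. Thus multiplication by
$|y/\tilde y|^{p-2}$ leaves $Y$ invariant for all $y,\tilde y\in Y^\circ$.

The functions on $\Sigma$ which multiply $Y$ into itself form a unital algebra.
By polynomial interpolation it is spanned by the indicator functions of the sets
of a partition $\Sigma_1,\dots,\Sigma_m$ of $\Sigma$. Hence $Y$ is the direct sum
of its restrictions to the $\Sigma_k$. Since $p\neq2$, the function
$|y/\tilde y|$ is constant on each $\Sigma_k$. In other words, for
$s,s'\in\Sigma_k$ the ratio $|y_s/y_{s'}|$ is constant on $Y^\circ$. By density
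the map $y\mapsto(y_s,y_{s'})$ cannot send $Y$ onto $\C^2$. So all coordinates
in $\Sigma_k$ are proportional on $Y$, and each summand is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
We use Theorem \ref{thm:main} with $\varphi=0$, so that $c>0$.

\textbf{(i)$\Rightarrow$(ii).} Inequality \eqref{eq:main} holds for some $\ka$.
It remains true if an arbitrary element of $Z$ is added to $\eta$, which forces
$J_py\perp Z$.

\textbf{(ii)$\Rightarrow$(i).} Choose a linear map $K:Y\to\cK$ with
$(y,Ky)\in\cM$ for all $y\in Y$. For $(y,\eta)\in\cM$ we have $\eta-Ky\in Z$.
Hence $|\langle J_py,\eta\rangle|=|\langle J_py,Ky\rangle|\leq C\|y\|_p^p$. On
the other hand,
\begin{equation*}
E_a(z,w)\geq c\ka\tanh\Big(\frac{\ka a}{2c}\Big)\big(|z|^2+|w|^2\big).
\end{equation*}
Thus $E(y)\geq C\|y\|_p^p$ for all $y$ if $\ka$ is large, and \eqref{eq:main}
follows.

\textbf{(ii)$\Rightarrow$(iii).} Since $\dim Z^\perp=\dim Y$, Lemma
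\ref{lem:disjoint} provides a basis $y^1,\dots,y^m$ of $Y$ with disjoint
supports. The vectors $J_py^k$ then form a basis of $Z^\perp$. For
$(y,\eta)\in\cM$ the numbers
$\langle J_py^k,\eta\rangle=\langle J_py^k,Ky\rangle$ are linear functions of
$y$, and they define $L$. So $\cM$ is contained in the subspace described in
(iii), and both have dimension $d$.

\textbf{(iii)$\Rightarrow$(ii).} Here $Z$ is the orthogonal complement of the
$m$ independent vectors $J_py^k$, and
$J_p(\sum_k\xi_ky^k)=\sum_k(J_p\xi_k)J_py^k$.

Finally, let (i) hold for two different exponents $p$ and $q$, where we may
assume $p\neq2$. With $y^k$ as in (iii), the vector $J_qy^k$ lies in $Z^\perp$.
By disjointness of the supports it is a multiple of $J_py^k$. Hence $|y^k|$ is
constant on its support. It follows that $J_rY=Y=Z^\perp$ for every
$r\in(1,\infty)$, so (ii) holds for all these exponents.
\end{proof}

\begin{example}
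Fix $q\in(1,\infty)$ and couple two half-lines by
\begin{equation*}
\psi_2(0)=2\psi_1(0),\qquad\psi_1'(0)+2^{q-1}\psi_2'(0)=0.
\end{equation*}
Then $\langle J_qy,\eta\rangle=0$ on $\cM$, so $\Delta_q(\cM)$ generates a
contraction semigroup. For every other $p\in(1,\infty)$ condition (ii) of
Theorem \ref{thm:quasi} fails. If $q\neq2$, the operator $-\Delta_2(\cM)$ is
therefore not associated with a closed sectorial form on $X_2$.
\end{example}

\section{The Exponents $1$ and $\infty$}\label{sec:end}

We first express condition (ii) of Theorem \ref{thm:end} in terms of $\cM$.

\begin{lemma}\label{lem:relation}
Let $\dim\cM=d$ and $1\leq p\leq\infty$. The matrix $G(\ka)$ is a contraction on
$(\cK,\|\cdot\|_p)$ for all large $\ka$ if and only if
\begin{equation}\label{eq:relation}
\|y+t\eta\|_p\geq\|y\|_p\qquad\text{for all }(y,\eta)\in\cM,\ t>0.
\end{equation}
In this case it is a contraction for all $\ka>0$.
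\end{lemma}

\begin{proof}
With $g=y+\eta/\ka$, the condition $(y,\eta)\in\cM$ reads
\begin{equation}\label{eq:G}
(A-\ka B)y=-\ka Bg.
\end{equation}
If \eqref{eq:relation} holds, then $g=0$ implies $y=0$. So $A-\ka B$ is
invertible, and $\|G(\ka)g\|_p\leq\|g\|_p$ for all $g$ and all $\ka>0$.
Conversely, this bound for large $\ka$ gives \eqref{eq:relation} for small $t$,
and hence for all $t$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
By Lemma \ref{lem:range} each of the conditions implies $\dim\cM=d$, which we
now assume. For $1<p<\infty$, \eqref{eq:relation} means that
$\Re\langle J_py,\eta\rangle\geq0$ on $\cM$. For $\varphi=\ka=0$ the energy
$E(y)$ is nonnegative and tends to zero when all $a_i\to\infty$. The equivalence
of (i) and (ii) thus follows from Theorem \ref{thm:main}.

Let $p\in\{1,\infty\}$. By Lemmas \ref{lem:range} and \ref{lem:relation} it
suffices to prove two statements: \eqref{eq:relation} implies that
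$-\Delta_p(\cM)$ is accretive, and accretivity of $S=\omega-\Delta_p(\cM)$ for
some $\omega\geq0$ implies \eqref{eq:relation}.

\textbf{1.} Let $p=\infty$. Then \eqref{eq:relation} means that for each
$(y,\eta)\in\cM$ there is an end $s$ with $|y_s|=\|y\|_\infty$ and
$\Re(\overline{y_s}\eta_s)\geq0$.

Assume this, and let $0\neq\psi\in\Dom\Delta_\infty(\cM)$. Then $|\psi|^2$
attains its maximum at a point where its derivative vanishes. This is clear if
the maximum is attained inside an edge. Otherwise take the end $s$ just
described, where the inward derivative is both nonnegative and nonpositive. At
such a point
\begin{equation*}
2\Re(\overline\psi\psi'')\leq(|\psi|^2)''\leq0.
\end{equation*}
Therefore $\|\psi-t\psi''\|_\infty\geq\|\psi\|_\infty$ for $t>0$.

If \eqref{eq:relation} fails, there is $(y,\eta)\in\cM$ with $\|y\|_\infty=1$
and $\Re(\overline{y_s}\eta_s)<0$ whenever $|y_s|=1$. For small $\eps$ put
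\begin{equation*}
\psi=\sum_s\chi(x_s/\eps)\big(y_s+\eta_sx_s+\tfrac12(\omega+1)y_sx_s^2\big).
\end{equation*}
This function is in the domain, because $\psi''$ has boundary values
$(\omega+1)y\in Y$. We have $|\psi|<1$ except at the ends with $|y_s|=1$, and
there $S\psi=-\psi$. By continuity and compactness
$\|\psi+tS\psi\|_\infty<1$ for small $t>0$. So $S$ is not accretive.

\textbf{2.} Let $p=1$, and let $\tau(y,\eta)$ be the right derivative of
$\|y+t\eta\|_1$ at $t=0$. Then \eqref{eq:relation} means that $\tau\geq0$ on
$\cM$. The number $\tau([\psi])$ is the sum of the inward derivatives of
$|\psi|$ at the ends. Since $\psi''=0$ almost everywhere on $\{\psi=0\}$, the
right derivative of $\|\psi+tS\psi\|_1$ at $t=0$ equals
\begin{equation*}
\omega\|\psi\|_1+D(\psi),\qquad
D(\psi)=-\int\Re\big(\overline{\sign\psi}\;\psi''\big)\,dx.
\end{equation*}
Kato's inequality \cite{Kato} states that
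$|\psi|''\geq\Re(\overline{\sign\psi}\,\psi'')$ in the sense of distributions.
Integrating it over the edges, and using $\psi'\to0$ at infinity, we obtain
$D(\psi)\geq\tau([\psi])$. This proves the first statement.

For the second let $(y,\eta)\in\cM$, and let $\psi$ be the function
\eqref{eq:test}. If $(y_s,\eta_s)\neq(0,0)$, write $\psi=\rho\e^{\ii\theta}$ on
$0<x_s<\eps$. There
$-\Re(\overline{\sign\psi}\,\psi'')=-\rho''+\rho\theta'^2$. Both $\rho$ and
$\theta'$ are bounded uniformly for small $\eps$, since $\theta'=0$ if $y_s=0$.
Hence $D(\psi)=\tau(y,\eta)+O(\eps)$ and $\|\psi\|_1=O(\eps)$. If $S$ is
accretive, the limit $\eps\to0$ gives $\tau(y,\eta)\geq0$.
\end{proof}

\section{Positivity Preserving and Feller Semigroups}\label{sec:pos}

The proof of Theorem \ref{thm:pos} rests on two lemmas. For $p=2$ the first one
is, in a different formulation, part of the generation theorem in
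\cite{Hussein:2}. The second is a classical fact on nonnegative idempotent
matrices, see \cite{Flor}.

\begin{lemma}\label{lem:YZ}
If $\Delta_p(\cM)$ generates a semigroup for some $1\leq p\leq\infty$, then
$\cK=Y\oplus Z$, where the sum need not be orthogonal.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:range} we have $\dim Y+\dim Z=d$. Suppose that
$0\neq y\in Y\cap Z$, and choose $\eta$ with $(y,\eta)\in\cM$. By
\eqref{eq:Lambda} the matrix $\Lambda(\ka)-\ka\1$ is exponentially small as
$\ka\to\infty$, so $\nu=\eta+(\Lambda(\ka)-\ka\1)y$ stays bounded. For large
$\ka$ the function
\begin{equation*}
\psi=\Gamma(\ka)y+\sum_s\nu_sx_s\chi(\ka x_s)
\end{equation*}
satisfies $[\psi]=(y,\eta-\ka y)\in\cM$, and $\psi''$ has boundary values
$\ka^2y\in Y$. Thus $\psi$ is in the domain. By scaling,
\begin{equation*}
\|\psi\|_p\geq C^{-1}\ka^{-1/p},\qquad
\|\ka^2\psi-\psi''\|_p\leq C\ka^{1-1/p}.
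\end{equation*}
This contradicts the bound $\|(\ka^2-\Delta_p(\cM))^{-1}\|=O(\ka^{-2})$, which
holds for every generator.
\end{proof}

\begin{lemma}\label{lem:Flor}
Let $P\succcurlyeq0$ be a projection in $\cK$ of rank $m$. Then $P=UW$ with a
$d\times m$ matrix $U\succcurlyeq0$ and an $m\times d$ matrix $W\succcurlyeq0$
satisfying $WU=\1$.
\end{lemma}

\begin{proof}
In the order inherited from $\R^d$, the space $P\R^d$ is an Archimedean vector
lattice, the supremum of $y$ and $y'$ being $P(y\vee y')$. By Yudin's theorem
the positive cone of a finite-dimensional Archimedean vector lattice is
generated by a basis (see \cite[Section II.3]{Schaefer}). Take such a basis for
the columns of $U$, and let $Wg$ be the coordinate vector of $Pg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Lemma \ref{lem:YZ} there is a projection $P$ onto $Y$ along $Z$. For any
factorization $P=UW$ with $WU=\1$, the columns of $U$ form a basis of $Y$, and
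$\Ker W=Z$. Hence $\cM$ has the form \eqref{eq:UWL} with some complex matrix $L$.

Let $\Lambda$ stand either for $\Lambda(\ka)$ or for $\ka\1$. In both cases
$\Lambda$ is real, its off-diagonal entries are nonpositive, and
$\Lambda-\ka\1$ is exponentially small. For large $\ka$ the relation
$(y,g-\Lambda y)\in\cM$ is equivalent to $y=H_\Lambda g$, where
\begin{equation}\label{eq:H}
H_\Lambda=U(L+W\Lambda U)^{-1}W=\ka^{-1}P-\ka^{-2}ULW+O(\ka^{-3}).
\end{equation}
From \eqref{eq:G} and \eqref{eq:solution} we obtain
\begin{equation*}
G(\ka)=\ka H_{\ka\1},\qquad
(\ka^2-\Delta_p(\cM))^{-1}=R_0(\ka)+\Gamma(\ka)H_{\Lambda(\ka)}T(\ka).
\end{equation*}
The maps $R_0(\ka)$, $\Gamma(\ka)$, and $T(\ka)$ preserve positivity, so the
resolvent does if $H_{\Lambda(\ka)}\succcurlyeq0$. The converse holds as well.
Indeed, $H_{\Lambda(\ka)}T(\ka)f$ is the vector of boundary values of
$(\ka^2-\Delta_p(\cM))^{-1}f$, and $T(\ka)f\to\mathbf e_s$ when smooth
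$f\geq0$ of integral one, supported in the open edge, concentrate at the end
$s$. A semigroup preserves positivity if and only if its resolvent does for all
large real arguments, by the Laplace transform and the Post--Widder formula
\cite{EN}. It therefore suffices to show, for either choice of $\Lambda$, that
(iii) holds if and only if $H_\Lambda\succcurlyeq0$ for all large $\ka$.

Assume that $H_\Lambda\succcurlyeq0$ for large $\ka$. Then $P\succcurlyeq0$ by
\eqref{eq:H}, and we may choose $U,W\succcurlyeq0$ by Lemma \ref{lem:Flor}. Now
\begin{equation*}
\1-\ka^{-1}L+O(\ka^{-2})=\ka WH_\Lambda U\succcurlyeq0.
\end{equation*}
Thus $L$ is real, and its off-diagonal entries are nonpositive.

Conversely, assume (iii). From $WU=\1$ and $U,W\succcurlyeq0$ we get
$W_{ks}U_{sl}=0$ for all $s$ and all $k\neq l$. The diagonal of $\Lambda$
therefore does not contribute to the off-diagonal entries of $W\Lambda U$:
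\begin{equation*}
(W\Lambda U)_{kl}=\sum_{s\neq s'}W_{ks}\Lambda_{ss'}U_{s'l}\leq0,\qquad k\neq l.
\end{equation*}
So for a sufficiently large constant $C$ we have $L+W\Lambda U=(\ka+C)\1-N$,
where $N\succcurlyeq0$ is bounded as $\ka\to\infty$. For large $\ka$ the Neumann
series gives
\begin{equation}\label{eq:inverse}
(L+W\Lambda U)^{-1}\succcurlyeq0,
\end{equation}
and hence $H_\Lambda\succcurlyeq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Feller}]
A matrix $G\succcurlyeq0$ is a contraction on $(\cK,\|\cdot\|_\infty)$ if and
only if $Gh\preccurlyeq h$. The first claim thus follows from Theorems
\ref{thm:end} and \ref{thm:pos}.

Let $Y$ be spanned by the $h_v$, and assume that the semigroup is Feller. The
$h_v$ generate the cone of nonnegative vectors in $Y$, so they can serve as the
columns of $U$ in Lemma \ref{lem:Flor}. The conditions $W\succcurlyeq0$ and
$WU=\1$ say that the row of $W$ with index $v$ is a probability vector $(w_s)$
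on the ends at $v$. Let $\mathbf1=(1,\dots,1)^T\in\C^V$. Then \eqref{eq:UWL}
becomes \eqref{eq:Feller} with $q_{vv'}=-L_{vv'}\geq0$ and
$\gamma=L\mathbf1$. Since $h=U\mathbf1$, we have
\begin{equation}\label{eq:h}
h-G(\ka)h=U(\ka\1+L)^{-1}\gamma.
\end{equation}
Multiplying by $\ka$ and letting $\ka\to\infty$ we find $\gamma\succcurlyeq0$.

Conversely, \eqref{eq:Feller} defines a subspace of dimension $d$ of the form
described in Theorem \ref{thm:pos}(iii). The derivation of \eqref{eq:H} and
\eqref{eq:inverse} uses only this form. Hence $G(\ka)\succcurlyeq0$ for large
$\ka$, and \eqref{eq:inverse} together with \eqref{eq:h} gives
$G(\ka)h\preccurlyeq h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} T.~Ando, \textit{Contractive projections in $L_p$ spaces},
Pacific J. Math. \textbf{17} (1966), 391--405.

\bibitem{Calvert} B.~Calvert, \textit{Convergence sets in reflexive Banach
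spaces}, Proc. Amer. Math. Soc. \textbf{47} (1975), 423--428.

\bibitem{CM} S.~Cardanobile and D.~Mugnolo, \textit{Parabolic systems with
coupled boundary conditions}, J. Differential Equations \textbf{247} (2009),
1229--1248.

\bibitem{CiM} A.~Cialdea and V.~Maz'ya, \textit{Criterion for the
$L^p$-dissipativity of second order differential operators with complex
coefficients}, J. Math. Pures Appl. \textbf{84} (2005), 1067--1100.

\bibitem{EKF} K.-J.~Engel and M.~Kramar Fijav\v{z}, \textit{Waves and diffusion
on metric graphs with general vertex conditions}, Evol. Equ. Control Theory
\textbf{8} (2019), 633--661.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \textit{One-Parameter Semigroups for
Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{Flor} P.~Flor, \textit{On groups of non-negative matrices}, Compositio
Math. \textbf{21} (1969), 376--382.

\bibitem{GM} F.~Gregorio and D.~Mugnolo, \textit{Bi-Laplacians on graphs and
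networks}, J. Evol. Equ. \textbf{20} (2020), 191--232.

\bibitem{Hussein:1} A.~Hussein, \textit{Maximal quasi-accretive Laplacians on
finite metric graphs}, J. Evol. Equ. \textbf{14} (2014), 477--497;
\texttt{arXiv:1211.4143}.

\bibitem{Hussein:2} A.~Hussein, \textit{Hidden symmetries in non-self-adjoint
graphs}, Comm. Partial Differential Equations \textbf{46} (2021), 1674--1728;
\texttt{arXiv:2005.05470}.

\bibitem{HM} A.~Hussein and D.~Mugnolo, \textit{Laplacians with point
interactions -- expected and unexpected spectral properties},
\texttt{arXiv:1906.00475} (2019).

\bibitem{Kato} T.~Kato, \textit{Schr\"odinger operators with singular
potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{KPS} V.~Kostrykin, J.~Potthoff, and R.~Schrader, \textit{Contraction
semigroups on metric graphs}, in \textit{Analysis on Graphs and Its
Applications}, Proc. Sympos. Pure Math. Vol.~77, Amer. Math. Soc., Providence,
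RI, 2008, pp.~423--458; \texttt{arXiv:0712.0914}.

\bibitem{KPS:2} V.~Kostrykin, J.~Potthoff, and R.~Schrader, \textit{Brownian
motions on metric graphs}, J. Math. Phys. \textbf{53} (2012), 095206.

\bibitem{KS} V.~Kostrykin and R.~Schrader, \textit{Laplacians on metric graphs:
Eigenvalues, resolvents and semigroups}, in \textit{Quantum Graphs and Their
Applications}, Contemp. Math. Vol.~415, Amer. Math. Soc., Providence, RI, 2006,
pp.~201--225.

\bibitem{MS} G.~Metafune and C.~Spina, \textit{An integration by parts formula
in Sobolev spaces}, Mediterr. J. Math. \textbf{5} (2008), 357--369.

\bibitem{Mugnolo} D.~Mugnolo, \textit{Gaussian estimates for a heat equation on
a network}, Netw. Heterog. Media \textbf{2} (2007), 55--79.

\bibitem{Nittka} R.~Nittka, \textit{Projections onto convex sets and
$L^p$-quasi-contractivity of semigroups}, Arch. Math. \textbf{98} (2012),
341--353.

\bibitem{Schaefer} H.~H.~Schaefer, \textit{Banach Lattices and Positive
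Operators}, Springer, Berlin, 1974.

\bibitem{Werner} F.~Werner, \textit{Brownian motions on metric graphs with
non-local boundary conditions I: Characterization}, \texttt{arXiv:1805.06709}
(2018).

\end{thebibliography}
\end{document}
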